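\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{question}[thrm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\ti}{\widetilde{\imath}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\spn}{span}
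\DeclareMathOperator{\ehr}{ehr}

\title[Harmonic Algebras of Unimodular Zonotopes]{Harmonic Algebras of Unimodular Zonotopes via Deletion and Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crowley and Partida proved that the harmonic algebra of a unimodular zonotope is a coordinate ring of an arrangement Schubert variety, that it is Cohen--Macaulay, and that its canonical module is the interior ideal. We give a short, elementary proof of this theorem. An induction on the dimension shows that the interior ideal is a Cohen--Macaulay module. A comparison of Hilbert series then shows at once that the algebra is Cohen--Macaulay and that this ideal is canonical. We also recover the Tutte polynomial formulas, graded Ehrhart--Macdonald reciprocity, and the presentation by generators and relations.
\end{abstract}

\maketitle

\section{Introduction}

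This paper concerns the graded Ehrhart theory of Reiner and Rhoades \cite{RR}. That theory refines the number of lattice points, and of interior lattice points, in the $m$th dilate of a lattice polytope $P$ to polynomials $i_P(m;q)$ and $\ti_P(m;q)$. Their generating functions $E_P(t,q)$ and $\tE_P(t,q)$ are the Hilbert series of the \emph{harmonic algebra} $\cH_P$ and of its \emph{interior ideal} $\tH_P$. Reiner and Rhoades conjectured that $\cH_P$ is finitely generated and Cohen--Macaulay, with canonical module $\tH_P$ up to a shift \cite[Conjecture 5.5]{RR}. Cavey \cite{Cavey} found triangles for which finite generation fails. The conjecture does hold for unimodular zonotopes, by Crowley and Partida \cite{CPa}, and for type $A$ alcoved polytopes, by Konoike, Miyashita and Tani \cite{KMT}.

Our purpose is to give a simpler proof for unimodular zonotopes. The three theorems below are all due to Crowley and Partida, and we follow them in separating the enumerative statements from the algebraic ones. Section~\ref{sec:example} carries out the key step for a hexagon. Section~\ref{sec:background} lists the general facts that we assume. The proofs occupy Sections~\ref{sec:comb} and~\ref{sec:alg}, and Section~\ref{sec:questions} poses a question.

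\subsection{Enumerative Results}
Fix an integer $d\times n$ matrix $A$ of rank $d\geq 1$ whose maximal minors lie in $\{-1,0,1\}$. Let $Z=A\cdot[0,1]^n$, let $M$ be the matroid of $A$, and let $T_M$ be its Tutte polynomial. Write $[k]_q=(1-q^k)/(1-q)$.

\begin{thrm}[{\cite[Proposition 1.1, Theorems 1.2 and 1.3]{CPa}}]\label{thrm:enum}\leavevmode
\begin{enumerate}[(a)]
\item For $m\geq1$,
\begin{align*}
i_Z(m;q)&=q^{(n-d)m}[m]_q^d\,T_M\bigl([m+1]_q/[m]_q,\,q^{-m}\bigr),\\
\ti_Z(m;q)&=q^{(n-d)m}[m]_q^d\,T_M\bigl([m-1]_q/[m]_q,\,q^{-m}\bigr).
\end{align*}
\item Some $\ehr_Z(s;q)\in\Z[s,q]$ satisfies $\ehr_Z([m]_q;q)=i_Z(m;q)$ for $m\geq0$. For $m\geq1$, the substitution $q\mapsto q^{-1}$ takes $\ehr_Z([-m]_q;q)$ to $(-q)^d\,\ti_Z(m;q)$.
\item Both $E_Z$ and $\tE_Z$ can be written with denominator $\prod_{k=0}^n(1-tq^k)$ and numerator in $\Z[t,q]$, and
\[q^d\tE_Z(t,q)=(-1)^{d+1}E_Z(t^{-1},q^{-1}).\]
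\end{enumerate}
\end{thrm}

We deduce this from two deletion--contraction sequences (Proposition~\ref{prop:exact}). These sequences are known from the work of Holtz--Ron \cite{HR} and Ardila--Postnikov \cite{AP} on zonotopal algebras, and Crowley--Larson \cite{CL} explain them cohomologically. In the unimodular case they follow from a count of lattice points, and we include the proof.

\subsection{Algebraic Results}
Regard the columns of $A$ as linear forms $\ell_1,\dots,\ell_n\in\C[x_1,\dots,x_d]$, and put $\ell_S=\prod_{i\in S}\ell_i$ for $S\subseteq[n]$. The \emph{arrangement Schubert variety} $Y_L$ of a subspace $L\subseteq\C^n$ is its closure in $(\PP^1)^n$. We give the coordinates $z_S$ of the Segre embedding $(\PP^1)^n\subseteq\PP^{2^n-1}$ the bidegrees $(1,|S|)$. The main theorem is the following.

\begin{thrm}[{\cite[Theorems 1.4 and 1.5]{CPa}}]\label{thrm:main}
Let $L$ be the complex row space of $A$.
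\begin{enumerate}[(a)]
\item The algebra $\cH_Z$ is generated by the elements $x_0\ell_S$, $S\subseteq[n]$. As a bigraded algebra, it is isomorphic to the homogeneous coordinate ring of $Y_L\subseteq\PP^{2^n-1}$.
\item The algebra $\cH_Z$ is Cohen--Macaulay. Its canonical module $\Omega\cH_Z$ is isomorphic to $\tH_Z(0,-d)$, the interior ideal with its $q$-degrees raised by $d$.
\end{enumerate}
\end{thrm}

The proof in \cite{CPa} obtains the Cohen--Macaulay property from Brion's theorem on multiplicity-free subvarieties of flag varieties \cite{Brion}. It obtains the canonical module from the description by Crowley and Proudfoot \cite{CPr} of the twisted dualizing sheaf of $Y_L$. The second step can now be replaced by a theorem of Miyashita \cite{Miy}, who identifies the canonical module of any finitely generated Cohen--Macaulay harmonic algebra using an extended Rees algebra and the theorems of Hochster and Danilov--Stanley. That route still needs the first step.

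We use none of these results, because we start from the ideal instead of the ring. Multiplication by $x_0\ell_1\cdots\ell_n$ on $\tH_Z$ can be performed one linear form at a time, and each cokernel is a similar module for a zonotope of dimension $d-1$. By induction, $\tH_Z$ is a Cohen--Macaulay module (Proposition~\ref{prop:depth}). As far as we know, this step is new. The dual of $\tH_Z(0,-d)$ is then a torsion-free module with the Hilbert series of $\cH_Z$, so it is free of rank one, and (b) follows. This last device is Stanley's, from his criterion for a domain to be Gorenstein \cite[Theorem 4.4]{Stanley}; see \cite{BC} for its use in recognizing canonical ideals. In those sources the ring is assumed to be Cohen--Macaulay, whereas here that is part of the conclusion.

Finally, a direct straightening argument gives the defining equations. They are not needed for Theorem~\ref{thrm:main}.

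\begin{thrm}[{\cite[Theorem 1.6]{CPa}}]\label{thrm:pres}
Let $L\subseteq\C^n$ be any subspace, with coordinate functions $\ell_1,\dots,\ell_n$. For each circuit $C$, fix a nontrivial relation $\sum_{i\in C}\alpha_{C,i}\ell_i=0$. The ideal of $Y_L\subseteq\PP^{2^n-1}$ is generated by
\[z_Sz_T-z_{S\cup T}z_{S\cap T}\qquad\text{and}\qquad f_C^B=\sum_{i\in C}\alpha_{C,i}z_{B\cup\{i\}},\]
where $S,T\subseteq[n]$, $C$ is a circuit, and $B\subseteq[n]\setminus C$.
\end{thrm}

Crowley and Partida go on to apply these theorems to classify the Gorenstein cases. We do not revisit that application.

\section{Illustration of the argument}\label{sec:example}

Consider the hexagon of \cite[Section 2]{CPa}, for which $(\ell_1,\ell_2,\ell_3)=(x_1,x_2,x_1+x_2)$. We can pass from $mZ$ to $(m+1)Z$ by adding the segments $[0,\ell_1]$, $[0,\ell_2]$ and $[0,\ell_3]$ in turn. For $m=1$, the four polygons have $1$, $2$, $4$ and $7$ interior lattice points. The harmonic spaces of these sets are linked by multiplication maps
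\[
\spn\{1\}\xrightarrow{\ell_1}\spn\{1,x_1\}\xrightarrow{\ell_2}\spn\{1,x_1,x_2,x_1x_2\}\xrightarrow{\ell_3}\C[x_1,x_2]_{\leq2}\oplus\C\,\ell_1\ell_2\ell_3 .
\]
Doing this for every $m$, and recording $m$ by a power of $x_0$, gives injections of $\cH_Z$-modules
\[\tH_Z=N_0\xrightarrow{\ell_1}N_1\xrightarrow{\ell_2}N_2\xrightarrow{\ell_3}N_3=x_0^{-1}\tH_Z .\]
Let $s$ be a coordinate on the line $\ell_k=0$. Restriction to this line identifies the $k$th cokernel with $\bigoplus_{m\geq 0} x_0^m\,\C[s]_{\leq 2m+k-3}$. For $k=1,2,3$, this is a free $\C[x_0,x_0s^2]$-module with basis
\[\{x_0,\ x_0^2s\},\qquad\{x_0,\ x_0s\},\qquad\{1,\ x_0s\},\]
respectively. Thus $\tH_Z/x_0\ell_1\ell_2\ell_3\tH_Z$ is filtered by three modules of depth $2$, and $\tH_Z$ has depth $3$.

\section{Background}\label{sec:background}

\subsection{Graded Ehrhart theory}
Let $\Lambda$ be a lattice of rank $d\geq0$ and let $L=\Hom(\Lambda,\C)$. Elements of $\Lambda$ are linear forms in the polynomial ring $\C[L]\cong\C[x_1,\dots,x_d]$. Elements of $\Sym L$ are polynomial functions on $\Lambda$, and they act on $\C[L]$ by differentiation. For $v\in L$ and $f\in \C[L]$, let $\deg_vf$ be the degree of $f(x+sv)$ in $s$, with $\deg_v0=-\infty$.

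The \emph{harmonic space} $V_\cZ\subseteq\C[L]$ of a finite set $\cZ\subseteq\Lambda$ consists of the polynomials annihilated by the top-degree part of every element of $\Sym L$ that vanishes on $\cZ$. It is graded and has dimension $|\cZ|$. It is spanned by the lowest-degree parts of the nonzero power series $\sum_{p\in\cZ}c_pe^p$; see \cite{dBR} or \cite[Corollary 4.4 and Lemma 4.6]{RR}.

\begin{lemma}\label{lem:harm}
Let $\cZ,\cZ'\subseteq\Lambda$ be finite.
\begin{enumerate}[(a)]
\item We have $V_\cZ V_{\cZ'}\subseteq V_{\cZ+\cZ'}$, and $V_\cZ\subseteq V_{\cZ'}$ if $\cZ\subseteq\cZ'$. Also $1,\ell\in V_{\{0,\ell\}}$ for $\ell\in\Lambda$.
\item If $0\neq v\in L$ takes at most $k$ values on $\cZ$, then $\deg_vf<k$ for all $f\in V_\cZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the description by exponentials, since lowest-degree parts multiply and $e^\ell-1=\ell+\cdots$. In (b), some product $(v-c_1)\cdots(v-c_k)$ vanishes on $\cZ$, so $v^k$ annihilates $V_\cZ$.
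\end{proof}

Interiors are always taken in $\Lambda_\R=\Lambda\otimes\R$. For a full-dimensional lattice polytope $P$, set
\[\cH_P=\bigoplus_{m\geq0}x_0^m\,V_{mP\cap\Lambda}\qquad\text{and}\qquad\tH_P=\bigoplus_{m\geq1}x_0^m\,V_{\operatorname{int}(mP)\cap\Lambda}.\]
By Lemma~\ref{lem:harm}(a), these are a subalgebra of $\C[L][x_0]$ and an ideal of that subalgebra. In particular, $\cH_P$ is a domain. We give $x_0$ bidegree $(1,0)$ and $x_1,\dots,x_d$ bidegree $(0,1)$. The two Hilbert series are $E_P=\sum_{m\geq0}i_P(m;q)t^m$ and $\tE_P=\sum_{m\geq1}\ti_P(m;q)t^m$.

\subsection{Unimodular lists and the Tutte polynomial}
A list $X=(\ell_1,\dots,\ell_n)$ in $\Lambda$ has a zonotope $Z(X)=\sum_i[0,\ell_i]$. We write $V(X)$ and $\tV(X)$ for the harmonic spaces of its lattice points and of its interior lattice points. Concatenation of lists is denoted by $\sqcup$, and $mX$ is the concatenation of $m$ copies of $X$. Thus $Z(mX)=mZ(X)$.

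We call $X$ \emph{unimodular} if it spans $\Lambda_\R$ and every basis of $\Lambda_\R$ chosen from $X$ is a basis of $\Lambda$. The columns of $A$ form such a list, and $v\mapsto(v(\ell_1),\dots,v(\ell_n))$ identifies $L$ with the row space of $A$. A \emph{loop} is a zero entry, and a \emph{coloop} is an entry that belongs to every basis. Suppose that $\ell$ is neither. Then $\ell$ is primitive, and both the \emph{deletion} $X\setminus\ell$ and its image $X/\ell$ in $\Lambda/\Z\ell$, the \emph{contraction}, are unimodular. We write $\pi$ for restriction of polynomials to the hyperplane $\{\ell=0\}=\Hom(\Lambda/\Z\ell,\C)$. Its kernel is the ideal $(\ell)$.

The Tutte polynomial satisfies $T_X=T_{X\setminus\ell}+T_{X/\ell}$ for such $\ell$, and $T_X=x^dy^{n-d}$ if every entry is a loop or a coloop. Consequently $T_X=\sum_{a\leq d,\,b\leq n-d}\tau_{ab}x^ay^b$ with $\tau_{ab}\in\Z$ and $\sum_b\tau_{db}=1$.

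A \emph{cocircuit vector} of a unimodular list $X$ is a surjective homomorphism $v\colon\Lambda\to\Z$ whose kernel is spanned by entries of $X$. Let $w_X(v)$ be the number of entries on which $v$ is nonzero. Any such entry completes $d-1$ independent entries in $\ker v$ to a basis of $\Lambda$, so $v$ takes the value $\pm1$ on it. Hence $v(Z(X))$ is an interval of length $w_X(v)$ with integer endpoints.

\subsection{Cohen--Macaulay modules}\label{subsec:CM}
Let $Q$ be a bigraded polynomial ring whose variables have positive $t$-degree, and let $R$ be a bigraded quotient of $Q$. Modules are finitely generated and bigraded, and depth refers to the homogeneous maximal ideal. An $R$-module has the same depth over $R$ as over $Q$. An extension of two modules of depth at least $e$ has depth at least $e$. If $z$ is homogeneous of positive degree and is a nonzerodivisor on $W$, then $\dep W=\dep W/zW+1$. See \cite[Sections 1.2 and 1.5]{BH}.

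Put $c=\dim Q-\dim R$ and $W^\vee=\Ext^c_Q(W,\Omega Q)$, where $\Omega Q$ is free on one generator whose bidegree is the sum of the bidegrees of the variables. If $R$ is Cohen--Macaulay, then $R^\vee$ is its canonical module $\Omega R$. The following standard lemma does not require $R$ to be Cohen--Macaulay.

\begin{lemma}\label{lem:dual}
Let $R$ be a domain, and let $W$ be a maximal Cohen--Macaulay $R$-module, that is, $\dep W=\dim R$. Then $W^\vee$ is maximal Cohen--Macaulay and torsion-free, $W^{\vee\vee}\cong W$, and
\[\Hilb(W^\vee;t,q)=(-1)^{\dim R}\Hilb(W;t^{-1},q^{-1}).\]
\end{lemma}
\begin{proof}
The minimal free resolution of $W$ over $Q$ has length $c$, and $\Ext_Q^i(W,\Omega Q)=0$ for $i<c$. Its dual is therefore a minimal free resolution of $W^\vee$. This gives every assertion except torsion-freeness; compare \cite[Theorem 3.3.10]{BH}. Each associated prime $\mathfrak p$ of a maximal Cohen--Macaulay module has $\dim R/\mathfrak p=\dim R$ \cite[Theorem 2.1.2]{BH}, so $\mathfrak p=0$.
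\end{proof}

\section{Deletion, contraction and graded reciprocity}\label{sec:comb}

\subsection{Two exact sequences}
We begin with a familiar recursion for lattice points; compare \cite[Section 5]{Lenz}.

\begin{lemma}\label{lem:count}
If $X$ is unimodular and $\ell\in X$ is neither a loop nor a coloop, then $\dim V(X)=\dim V(X\setminus\ell)+\dim V(X/\ell)$. The same holds for $\tV$.
\end{lemma}
\begin{proof}
The full-dimensional polytopes $Z(X\setminus\ell)$ and $Z(X)=Z(X\setminus\ell)+[0,\ell]$ both project onto $Z(X/\ell)$, and their interiors project onto its interior. Identify the line over a lattice point of $Z(X/\ell)$ with $\R$, so that its lattice points become $\Z$ and adding $\ell$ becomes adding $1$. The two polytopes meet this line in intervals $[\alpha,\beta]$ and $[\alpha,\beta+1]$. Over an interior point we have $\alpha<\beta$, and the interiors meet the line in $(\alpha,\beta)$ and $(\alpha,\beta+1)$. In both cases the second interval contains exactly one more integer than the first.
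\end{proof}

We now bound $V(X)$ from below and $\tV(X)$ from above, by the spaces
\begin{align*}
U(X)&=\spn\{\ell_S:S\subseteq[n]\},\\
D(X)&=\{f\in\C[L]:\deg_vf\leq w_X(v)-2\text{ for every cocircuit vector }v\}.
\end{align*}

\begin{prop}\label{prop:exact}
If $X$ is unimodular, then $V(X)=U(X)$ and $\tV(X)=D(X)$. If $\ell\in X$ is neither a loop nor a coloop, there are exact sequences
\begin{gather*}
0\to V(X\setminus\ell)\xrightarrow{\ \ell\ }V(X)\xrightarrow{\ \pi\ }V(X/\ell)\to0,\\
0\to \tV(X\setminus\ell)\xrightarrow{\ \ell\ }\tV(X)\xrightarrow{\ \pi\ }\tV(X/\ell)\to0.
\end{gather*}
\end{prop}
\begin{proof}
Lemma~\ref{lem:harm}(a) gives $U(X)\subseteq V(X)$. A cocircuit vector $v$ takes at most $w_X(v)-1$ values on the interior lattice points, so Lemma~\ref{lem:harm}(b) gives $\tV(X)\subseteq D(X)$.

We induct on $n$. If every entry is a loop or a coloop, then $Z(X)$ is a unit cube, and $U(X)$ and $V(X)$ both have dimension $2^d$. In this case $\tV(X)$ and $D(X)$ are both $0$ if $d\geq1$, and both $\C$ if $d=0$.

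Now let $\ell$ be neither a loop nor a coloop. The map $\pi$ sends $U(X)$ onto $U(X/\ell)$ and kills the subspace $\ell\,U(X\setminus\ell)$. Hence
\begin{equation}\label{eq:lower}
\dim U(X)\geq\dim U(X\setminus\ell)+\dim U(X/\ell).
\end{equation}
A cocircuit vector of $X/\ell$ pulls back to a cocircuit vector of $X$ with the same value of $w$, so $\pi D(X)\subseteq D(X/\ell)$. Next, suppose that $0\neq \ell g\in D(X)$. A cocircuit vector $v$ of $X\setminus\ell$ is also one of $X$, and
\[\deg_v(\ell g)-\deg_vg=w_X(v)-w_{X\setminus\ell}(v),\]
since both sides are $1$ if $v(\ell)\neq0$ and $0$ otherwise. Thus $g\in D(X\setminus\ell)$. The kernel of $\pi$ on $D(X)$ therefore lies in $\ell\,D(X\setminus\ell)$, and
\begin{equation}\label{eq:upper}
\dim D(X)\leq\dim D(X\setminus\ell)+\dim D(X/\ell).
\end{equation}
By induction and Lemma~\ref{lem:count}, the right sides of \eqref{eq:lower} and \eqref{eq:upper} are $\dim V(X)$ and $\dim\tV(X)$. So $U(X)=V(X)$ and $D(X)=\tV(X)$, and both inequalities are equalities. The inclusions of kernels and images used to derive them are then equalities too, which is the exactness.
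\end{proof}

\subsection{Graded Ehrhart series}

\begin{proof}[Proof of Theorem~\ref{thrm:enum}]
Let $X$ be the list of columns of $A$ and let $m\geq1$. Write $h(X)$ for the Hilbert series of either $V(mX)$ or $\tV(mX)$. If $\ell$ is neither a loop nor a coloop of $X$, apply Proposition~\ref{prop:exact} to the $m$ copies of $\ell$ in turn. Each contraction is $m(X/\ell)$ together with some zero entries, so
\[h(X)=q^m\,h(X\setminus\ell)+[m]_q\,h(X/\ell).\]
If every entry is a loop or a coloop, take the coloops as coordinates. By Proposition~\ref{prop:exact}, the two spaces consist of the polynomials of degree at most $m$, respectively $m-2$, in each variable. Their Hilbert series are $[m+1]_q^d$ and $[m-1]_q^d$. The right sides in (a) have the same recursion and initial values, which proves (a).

Now define
\[p(u,q)=(1-q)^{-d}\sum_{a,b}\tau_{ab}(1-qu)^a(1-u)^{d-a}u^{n-d-b}=\sum_{k=0}^nc_k(q)u^k,\]
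where $c_k\in\Q(q)$. Part (a), the value $p(1,q)=1$, and the identity $(1-q^{-1})^{-d}=(-q)^d(1-q)^{-d}$ give
\[i_Z(m;q)=p(q^m,q)\quad(m\geq0),\qquad(-q)^d\,\ti_Z(m;q)=p(q^m,q^{-1})\quad(m\geq1).\]
For (b), let $\ehr_Z(s;q)=p(1+(q-1)s,q)$. This substitution sends $1-u$ to $(1-q)s$ and $1-qu$ to $(1-q)(1+qs)$, so $\ehr_Z\in\Z[s,q]$. Moreover, $s=[m]_q$ corresponds to $u=q^m$ for every $m\in\Z$. For (c), summing geometric series gives
\[E_Z(t,q)=\sum_{k=0}^n\frac{c_k(q)}{1-tq^k},\qquad(-q)^d\tE_Z(t,q)=\sum_{k=0}^n\frac{c_k(q^{-1})\,tq^k}{1-tq^k}=-E_Z(t^{-1},q^{-1}).\]
Multiplying $E_Z$ and $\tE_Z$ by $\prod_{k=0}^n(1-tq^k)$ yields polynomials in $t$, of degrees at most $n$ and $n+1$. Their coefficients lie in $\Z[q]$ because both series lie in $\Z[q][[t]]$.
\end{proof}

\section{Harmonic algebras and interior ideals}\label{sec:alg}

\subsection{Generators}
For a unimodular list $X$, write $\cH_X$ for $\cH_{Z(X)}$.

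\begin{proof}[Proof of Theorem~\ref{thrm:main}(a)]
By Proposition~\ref{prop:exact}, $V(mX)=U(mX)$ is spanned by the products $\ell_{S_1}\cdots\ell_{S_m}$. Hence $\cH_X$ is the image of the bigraded homomorphism
\begin{equation}\label{eq:phi}
\C[z_S:S\subseteq[n]]\longrightarrow\C[L][x_0],\qquad z_S\longmapsto x_0\ell_S.
\end{equation}
The Segre embedding sends $v\in L$ to the point $[\ell_S(v)]_{S\subseteq[n]}$. So a form lies in the kernel of \eqref{eq:phi} exactly when it vanishes on $L$, or equivalently on its closure $Y_L$.
\end{proof}

\subsection{The Cohen--Macaulay property and the canonical module}
The induction needs a family of modules that contains the interior ideal and is closed under contraction.

\begin{defn}
For a unimodular list $X$ and a sublist $X'$, let
\[N(X,X')=\bigoplus_{m\geq0}x_0^m\,\tV(mX\sqcup X').\]
This is an $\cH_X$-module by Lemma~\ref{lem:harm}(a), since $P+\operatorname{int}(P')\subseteq\operatorname{int}(P+P')$ for polytopes $P$ and $P'$. If $d\geq1$, then $\tV(\emptyset)=0$, so $N(X,\emptyset)$ is the interior ideal.
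\end{defn}

\begin{prop}\label{prop:depth}
If $X'$ is linearly independent or spans $\Lambda_\R$, then $N(X,X')$ is a finitely generated $\cH_X$-module of depth at least $d+1$.
\end{prop}
\begin{proof}
We induct on $d$. If $d=0$, then $N(X,X')=\cH_X=\C[x_0]$. Let $d\geq1$ and discard all loops, which changes neither the ring nor the module. Write $X_k=(\ell_1,\dots,\ell_k)$. The hypothesis on $X'$ lets us order $X$ so that $X_d$ is a basis and $X'=X_r$ for some $r$. Put $N_k=N(X,X_k)$. We claim that for $1\leq k\leq n$ there is an exact sequence
\begin{equation}\label{eq:modules}
0\to N_{k-1}\xrightarrow{\ \ell_k\ }N_k\xrightarrow{\ \pi\ }N(X/\ell_k,X_k/\ell_k)\to0,
\end{equation}
except that for $d=k=1$ the last term, $\C[x_0]$, must be replaced by the isomorphic module $x_0\C[x_0]$.

Consider the coefficient of $x_0^m$. If $m\geq1$ or $k>d$, then $mX\sqcup X_{k-1}$ spans $\Lambda_\R$, and the claim is Proposition~\ref{prop:exact} for the last entry of $mX\sqcup X_k$. If $m=0$ and $k\leq d$, then each of $X_{k-1}$, $X_k$ and $X_k/\ell_k$ is part of a lattice basis. Its zonotope is a face of a unit cube, and so has no interior lattice point unless the lattice has rank zero. All three terms therefore vanish, apart from the stated exception. This proves the claim.

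The list $X_k/\ell_k$ is independent if $k\leq d$ and spanning if $k\geq d$. Also, $\pi$ maps $\cH_X$ onto $\cH_{X/\ell_k}$, as one sees on the generators $x_0\ell_S$. By induction, the cokernel in \eqref{eq:modules} has depth at least $d$ over $\cH_X$.

Since $mX\sqcup X_n=(m+1)X$, we have $x_0N_n=N_0$. Our injections thus close up into a cycle
\[N_0\xrightarrow{\ \ell_1\ }N_1\xrightarrow{\ \ell_2\ }\cdots\xrightarrow{\ \ell_n\ }N_n\xrightarrow[\cong]{\ x_0\ }N_0 .\]
In particular, $N_r$ embeds in the ideal $N_0$ of the Noetherian ring $\cH_X$, so it is finitely generated. One trip around the cycle, starting at $N_r$, is multiplication by the nonzerodivisor $z=x_0\ell_1\cdots\ell_n\in\cH_X$. Hence $N_r/zN_r$ has a filtration whose quotients are, up to shifts, the $n$ cokernels in \eqref{eq:modules}. It follows that $\dep N_r/zN_r\geq d$, and so $\dep N_r\geq d+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:main}(b)]
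The domain $\cH_Z$ has dimension $d+1$, because $\cH_Z[x_0^{-1}]=\C[x_0^{\pm1},x_1,\dots,x_d]$. By Proposition~\ref{prop:depth} with $X'=\emptyset$, the nonzero module $W=\tH_Z(0,-d)$ is maximal Cohen--Macaulay. Lemma~\ref{lem:dual} and Theorem~\ref{thrm:enum}(c) give
\[\Hilb(W^\vee;t,q)=(-1)^{d+1}q^{-d}\tE_Z(t^{-1},q^{-1})=E_Z(t,q).\]
So $W^\vee$ has a nonzero element $\phi$ of bidegree $(0,0)$. The map $\cH_Z\to W^\vee$, $f\mapsto f\phi$, is injective because $W^\vee$ is torsion-free. It is then bijective because the Hilbert series agree. By Lemma~\ref{lem:dual} again, $\cH_Z\cong W^\vee$ is Cohen--Macaulay, and
\[\Omega\cH_Z=\cH_Z^\vee\cong W^{\vee\vee}\cong\tH_Z(0,-d).\qedhere\]
\end{proof}

\begin{remark}
Some hypothesis on $X'$ is necessary in Proposition~\ref{prop:depth}. For $X=(x_1,x_1,x_2)$ and $X'=(x_1,x_1)$, the Hilbert series of $N(X,X')$ at $q=1$ is $(5t^2-t^3)/(1-t)^3$. The negative coefficient shows that this module is not Cohen--Macaulay.
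\end{remark}

\subsection{Relations}

\begin{proof}[Proof of Theorem~\ref{thrm:pres}]
Let $X=(\ell_1,\dots,\ell_n)$ and $m\geq1$. As in the proof of Theorem~\ref{thrm:main}(a), the ideal of $Y_L$ is the kernel of \eqref{eq:phi}. The listed polynomials visibly lie in it. Let $R$ be the quotient of $\C[z_S]$ by these polynomials, so that $R_m$ surjects onto $U(mX)$.

Inequality \eqref{eq:lower} holds for any list of linear forms and any nonzero entry $\ell$, and the number of independent sublists satisfies the same recursion with equality. Therefore $\dim U(mX)\geq\sum_Im^{|I|}$, where $I$ runs over the independent subsets of $[n]$. It remains to span $R_m$ by this many elements.

The binomials sort any monomial $z_{S_1}\cdots z_{S_m}$ into one whose indices form a chain, since replacing two incomparable sets by their union and intersection increases $\sum_k|S_k|^2$. The class of the monomial in $R_m$ thus depends only on the sum of indicator vectors $a=\sum_k\mathbf 1_{S_k}\in\{0,\dots,m\}^n$. Call this class $z^a$.

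Say that $a$ is \emph{reducible} if some circuit $C$, with largest element $j$, has $a_j>0$ and $a_i<m$ for all $i\in C\setminus\{j\}$. In that case put $b=a-e_j$ and $B=\{i:b_i=m\}$. Then $B\cap C=\emptyset$, and $b-\mathbf 1_B\in\{0,\dots,m-1\}^n$ comes from a monomial of degree $m-1$. Multiplying $f_C^B$ by that monomial gives
\[\sum_{i\in C}\alpha_{C,i}\,z^{b+e_i}=0.\]
This expresses $z^a$ in terms of classes with lexicographically larger exponents. Hence the classes $z^a$ with $a$ irreducible span $R_m$.

Given an irreducible $a$, choose a basis $I$ of $\{i:a_i<m\}$ greedily, in increasing order. Let $j\notin I$. If $\ell_j\in\spn\{\ell_i:i\in I,\ i<j\}$, then $a_j=0$ by irreducibility. Otherwise $a_j=m$, since $j$ was not chosen. So $a$ is determined by $I$ and by $(a_i)_{i\in I}\in\{0,\dots,m-1\}^I$, and there are at most $\sum_Im^{|I|}$ irreducible exponents.
\end{proof}

\section{Further questions}\label{sec:questions}

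If one ignores the $q$-grading, the duality argument for Theorem~\ref{thrm:main}(b) needs only classical Ehrhart--Macdonald reciprocity. It shows that a finitely generated harmonic algebra $\cH_P$ is Cohen--Macaulay whenever its interior ideal is. The converse follows from \cite[Theorem 1.2]{Miy}, so nothing is lost by studying the ideal first.

\begin{question}
For which lattice zonotopes, beyond the unimodular ones, is the harmonic algebra finitely generated with a Cohen--Macaulay interior ideal?
\end{question}

\end{document}
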